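\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Re{\operatorname{Re}}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\fm{\mathfrak m}
\def\de{\delta}
\def\si{\sigma}

\begin{document}

\title[Effective non-vanishing for weighted complete intersections]
{Effective non-vanishing for weighted complete intersections of
arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the effective non-vanishing conjecture of Ambro and Kawamata
for all normal well-formed weighted complete intersections. Earlier
results required the variety to be quasi-smooth and, in addition, to
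be Fano, Calabi--Yau, or of codimension at most three. The proof rests
on an elementary theorem about quotients of products of factors
$1-q^k$: if such a quotient has poles, and all of them are $h$-th roots
of unity, then every non-negative multiple of $h$ which exceeds its
degree is a sum of exponents $k$ that occur in it.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,B)$ be a complex projective pair with Kawamata log terminal
(klt) singularities, and let $L$ be a nef Cartier divisor such that
$L-(K_X+B)$ is nef and big. By Shokurov's non-vanishing theorem, all
large multiples of $L$ have non-zero sections. Ambro \cite{Ambro} and
Kawamata \cite[Conj.~2.1]{Kawa} conjectured that no multiple is needed,
that is, that $H^0(X,L)\ne0$. This is known as the {\it effective
non-vanishing conjecture}. Kawamata proved it in dimension at most two.

{\it Weighted complete intersections} (see Section~\ref{sec:prel} for
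the definitions) are a standard source of varieties whose ample
divisors have few sections, and they are therefore a natural test for
the conjecture. Pizzato, Sano and Tasin \cite{PST} established it for
quasi-smooth weighted complete intersections which are Fano or
Calabi--Yau, and for all quasi-smooth weighted hypersurfaces. They also
related the general case to the coin problem of Frobenius. Jiang and Yu
\cite{JiYu} then settled the quasi-smooth case of codimension two, and
Passantino \cite{Pass} that of codimension at most three. To our
knowledge, the conjecture has remained open for weighted complete
intersections of general type in higher codimension.

Here we prove it in every codimension, and without assuming
quasi-smoothness (Theorem~\ref{thm:main}).

A model for our numerical theorem lies in a different subject. In their work on cyclic
sieving for generalised non-crossing partitions, Krattenthaler and
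M\"uller \cite{KrMu} handle quotients of products of $q$-integers
$[k]_q=(1-q^k)/(1-q)$ by two devices. The first one
\cite[Lemma~5 and Cor.~6]{KrMu} is to write the quotient as a product of
cyclotomic polynomials, whose degree then gives a threshold for
positivity. The model is $[ab]_q/([a]_q[b]_q)$ with $a$ and $b$ coprime:
the partial sums of its coefficients form the indicator function of the
semigroup generated by $a$ and $b$, and they equal $1$ from the degree
$(a-1)(b-1)$ onwards. The second device \cite[Lemma~30]{KrMu} is an
induction. At a root of unity of order $e$ only the degrees divisible by
$e$ matter, and these form a smaller system of the same kind.

The Hilbert series of a weighted complete intersection is a quotient of
this form, and our treatment of it has parallels with both devices. If its only pole is $q=1$,
then the cyclotomic factorisation and an argument of Rodriguez-Villegas
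\cite{RoVi} show that no coefficient beyond its degree vanishes. The
other poles are removed by induction, one prime at a time, by means of
three operations. Two of them are taken from \cite[Sec.~4]{PST}. The
third one exchanges some numerator and denominator factors, and it
appears to be new. It is available because we work in the semigroup
generated by the weights {\it and\/} the degrees. This costs nothing in
geometry, where each degree is a sum of weights. However, it means that
we obtain the purely numerical conjecture of \cite{PST} only under this
last condition; see Remark~\ref{rem:PST}. For the relation between
semigroups and quotients {\it without\/} poles, the reader may consult
the recent papers \cite{GLY,YaZh}.

Section~\ref{sec:prel} fixes the notation and quotes the two geometric
results on which we rely. In Section~\ref{sec:main} we state the main
theorem, together with the numerical theorem behind it. Quotients with a
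single pole are treated in Section~\ref{sec:pole}, and the three
operations are introduced in Section~\ref{sec:aux1}. The numerical
theorem is proved and illustrated in Section~\ref{sec:proof1}.
Section~\ref{sec:aux2} translates it into geometry, and
Section~\ref{sec:proof2} completes the proof of the main theorem.

\section{Preliminaries}
\label{sec:prel}

We begin with the numerical data. A {\it pair}
$$
P=(d_1,\dots,d_c;\,a_1,\dots,a_r)
$$
consists of two finite, possibly empty, lists of positive integers, the
{\it degrees} $d_j$ and the {\it weights} $a_i$. Both are called {\it
entries} of $P$. We put
\begin{equation} \label{eq:H}
H_P(q):=\frac{(1-q^{d_1})\cdots(1-q^{d_c})}{(1-q^{a_1})\cdots(1-q^{a_r})}
\qquad\text{and}\qquad
\de(P):=\sum_{j=1}^c d_j-\sum_{i=1}^r a_i,
\end{equation}
so that $\de(P)$ is the degree of the rational function $H_P(q)$. For a
positive integer $e$, let
$$
m_P(e):=\#\{i: e\mid a_i\}-\#\{j: e\mid d_j\}.
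$$
If $\Phi_e(q)$ denotes the $e$-th cyclotomic polynomial, with the
normalisation $\Phi_1(q)=1-q$, then
\begin{equation} \label{eq:cyc}
H_P(q)=\prod_{e\ge1}\Phi_e(q)^{-m_P(e)}.
\end{equation}
Thus the poles of $H_P(q)$ are the roots of unity whose order lies in
the finite set
$$
E(P):=\{e\ge1: m_P(e)>0\},
$$
and $H_P(q)$ is a polynomial if and only if $E(P)$ is empty. We write
$h(P)$ for the least common multiple of the elements of $E(P)$. Finally,
$S(P)$ denotes the set of all linear combinations of the entries of $P$
with non-negative integer coefficients. Expanding \eqref{eq:H} as a power
series, we see that
\begin{equation} \label{eq:supp}
l\in S(P)\quad\text{whenever the coefficient of $q^l$ in $H_P(q)$ is
non-zero.}
\end{equation}

Now suppose that $c<r$. We grade $\C[x_1,\dots,x_r]$ by $\deg x_i=a_i$.
Let $f_1,\dots,f_c$ be a regular sequence of homogeneous polynomials of
degrees $d_1,\dots,d_c$, and let
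\begin{equation} \label{eq:R}
R=\bigoplus_{l\ge0}R_l:=\C[x_1,\dots,x_r]/(f_1,\dots,f_c).
\end{equation}
The ring $R$ is Cohen--Macaulay, and its Hilbert series is $H_P(q)$. The
scheme $X=\Proj R$ is called a {\it weighted complete intersection} of
{\it type} $P$. It has dimension $n=r-c-1$, and codimension $c$ in the
weighted projective space $\mathbb P(a_1,\dots,a_r)$. As usual,
$\cO_X(k)$ is the sheaf associated with the shifted module $R(k)$.

Let $Y=\Spec R\setminus\{0\}$ be the punctured affine cone. The
projection $\pi:Y\to X$ is affine, and
$\pi_*\cO_Y=\bigoplus_{k\in\mathbb Z}\cO_X(k)$. The group $\C^*$ acts on
$Y$ by $t\cdot y=(t^{a_1}y_1,\dots,t^{a_r}y_r)$. The stabiliser of a
closed point $y$ is cyclic of order
$$
e(y):=\gcd\{a_i:y_i\ne0\}.
$$
Let $X^\circ\subseteq X$ be the open set over which $e(y)=1$. Over
$X^\circ$, the map $\pi$ is a principal $\C^*$-bundle, and $\cO_X(k)$ is
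the $k$-th power of the line bundle $\cO_X(1)$. Moreover, the Euler
sequence and the adjunction formula give
\begin{equation} \label{eq:adj}
\omega_{X^\circ}\cong\cO_X(\de(P))\big\vert_{X^\circ}.
\end{equation}

We call $X$ {\it well-formed\/} if $X\setminus X^\circ$ has codimension
at least two in $X$. (The customary definition in \cite{Iano} also puts a
condition on the ambient space; it implies ours.) One calls $X$ {\it
quasi-smooth\/} if $Y$ is smooth. A quasi-smooth weighted complete
intersection of positive dimension is a normal variety with quotient
singularities, and hence it is klt.

We shall use two results from the literature. The first one is contained
in \cite[Theorem~3.1]{Kawa}.

\begin{theorem}[Kawamata] \label{thm:Kawa}
Let $X$ be a normal projective variety of dimension at most two, and let
$B$ be an effective $\mathbb R$-divisor such that $(X,B)$ is klt. If $L$
is a nef Cartier divisor such that $L-(K_X+B)$ is nef and big, then
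$H^0(X,L)\ne0$.
\end{theorem}

The second one is the parafactoriality theorem
\cite[Exp.~XI, Th\'eor\`eme~3.13(ii)]{SGA2}.

\begin{theorem}[Grothendieck] \label{thm:Groth}
Let $(A,\fm)$ be a Noetherian local ring which is a complete intersection
of dimension at least four. Then the ring of regular functions on
$\Spec A\setminus\{\fm\}$ is $A$, and every line bundle on
$\Spec A\setminus\{\fm\}$ is trivial.
\end{theorem}

\section{Effective non-vanishing}
\label{sec:main}

Our main result confirms the conjecture of Ambro and Kawamata for
weighted complete intersections.

\begin{theorem} \label{thm:main}
Let $X$ be a normal variety which is a well-formed weighted complete
intersection, and let $B$ be an effective $\mathbb R$-divisor such that
$(X,B)$ is klt. If $L$ is a nef Cartier divisor such that $L-(K_X+B)$ is
nef and big, then $H^0(X,L)\ne0$.

If $\dim X\ge3$, then the klt condition may be replaced by the condition
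that $K_X+B$ is $\mathbb R$-Cartier.
\end{theorem}

The case $B=0$ contains the statement studied in \cite{JiYu,Pass,PST}.

\begin{corollary} \label{cor:qs}
Let $X$ be a quasi-smooth well-formed weighted complete intersection of
positive dimension and of any codimension. If $L$ is an ample Cartier
divisor such that $L-K_X$ is ample, then the linear system
$\vert L\vert$ is not empty.
\end{corollary}

Theorem~\ref{thm:main} will be deduced from the following statement, in
which the pair is arbitrary.

\begin{theorem} \label{thm:num}
Let $P$ be a pair such that $H_P(q)$ is not a polynomial. Then $S(P)$
contains every non-negative multiple of $h(P)$ which is larger than
$\de(P)$.
\end{theorem}

\begin{remark} \label{rem:PST}
(1) The bound is sharp. For coprime integers $a,b\ge2$ and $P=(ab;a,b)$,
we have $h(P)=1$, and $\de(P)=ab-a-b$ does not lie in $S(P)$. Nor can the
divisibility by $h(P)$ be omitted, as is shown by the pair with weights
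$2,3,5$ and no degrees.

\smallskip
(2) In the language of \cite{PST}, a pair is {\it $h$-regular} if $h(P)$
divides $h$, and {\it regular} if $h(P)=1$. It is conjectured in
\cite[Conj.~4.8]{PST} that, for a regular pair with $c<r$ and coprime
weights, $\de(P)$ is at least the largest integer which is not a sum of
weights. Passantino \cite{Pass} extended this conjecture to $h$-regular
pairs. Theorem~\ref{thm:num} proves both statements whenever every degree
is a sum of weights, as is the case for the type of any weighted complete
intersection. We make no claim about the numerical conjectures for other
pairs.
\end{remark}

\section{Quotients with a single pole}
\label{sec:pole}

In this section we prove Theorem~\ref{thm:num} for $h(P)=1$. The lemma
below and its proof are essentially due to Rodriguez-Villegas
\cite{RoVi}; Golyshev \cite{Goly} used the same idea to locate the zeros
of Hilbert polynomials. We include the argument, since we need
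numerators of arbitrary degree.

\begin{lemma} \label{lem:RV}
Let $D\ge1$ and $u\ge0$ be integers, and let $\zeta_1,\dots,\zeta_u$ be
complex numbers of modulus $1$, all different from $1$. Then, for every
non-negative integer $l>u-D$, the coefficient of $q^l$ in
$$
\frac{(1-\zeta_1q)(1-\zeta_2q)\cdots(1-\zeta_uq)}{(1-q)^D}
$$
is non-zero.
\end{lemma}

\begin{proof}
Define polynomials $F_0,F_1,\dots,F_u$ by
$$
F_0(z)=\frac{(z+1)(z+2)\cdots(z+D-1)}{(D-1)!},\qquad
F_{k+1}(z)=F_k(z)-\zeta_{k+1}F_k(z-1).
$$
The coefficient of $q^l$ in $(1-q)^{-D}$ equals $F_0(l)$ for all integers
$l>-D$. (Both vanish if $-D<l<0$.) By induction on $k$, the coefficient
of $q^l$ in $(1-\zeta_1q)\cdots(1-\zeta_kq)(1-q)^{-D}$ equals $F_k(l)$
for all integers $l>k-D$.

We claim that
\begin{equation} \label{eq:FG}
F_k(z)=G_k(z)\prod_{i=1}^{D-1-k}(z+i),
\end{equation}
where the product is empty for $k\ge D-1$, and where $G_k$ is a
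polynomial without zeros in the half-plane $\Re z>(k-D)/2$. For $k=0$
this holds with a constant $G_0$. Suppose that it holds for some $k<u$.
Put $s=D-1-k$, and let
$$
\Re z>\frac{k+1-D}2=-\frac s2.
$$
Every zero $\rho$ of $G_k$ satisfies $\Re(z-\rho)>1/2$, and hence
$\vert z-\rho\vert>\vert z-1-\rho\vert$. Therefore
\begin{equation} \label{eq:mod}
G_k(z)\ne0\quad\text{and}\quad \vert G_k(z)\vert\ge\vert G_k(z-1)\vert,
\end{equation}
and the inequality is strict unless $G_k$ is constant.

If $s\ge1$, then \eqref{eq:FG} holds for $k+1$ with
$$
G_{k+1}(z)=(z+s)\,G_k(z)-\zeta_{k+1}\,z\,G_k(z-1).
$$
Since $\Re z>-s/2$, we have $\vert z+s\vert>\vert z\vert$. By
\eqref{eq:mod}, the first term has larger modulus than the second, so
that $G_{k+1}(z)\ne0$.

If $s\le0$, then \eqref{eq:FG} holds for $k+1$ with
$G_{k+1}(z)=G_k(z)-\zeta_{k+1}G_k(z-1)$. If $G_k$ is not constant, this
is non-zero by the strict inequality in \eqref{eq:mod}. If $G_k$ is
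constant, it is non-zero because $\zeta_{k+1}\ne1$. The claim follows.

Finally, $l\ge0$ and $l>u-D$ together imply $l>(u-D)/2$. Hence
\eqref{eq:FG} with $k=u$ shows that $F_u(l)\ne0$.
\end{proof}

\begin{corollary} \label{cor:base}
If $E(P)=\{1\}$, then $S(P)$ contains every non-negative integer
$l>\de(P)$.
\end{corollary}

\begin{proof}
Let $D=m_P(1)\ge1$. By \eqref{eq:cyc}, the function $(1-q)^DH_P(q)$ is a
product of cyclotomic polynomials $\Phi_e(q)$ with $e\ge2$. Its degree is
$u=\de(P)+D$, and it has the form
$(1-\zeta_1q)\cdots(1-\zeta_uq)$ with roots of unity $\zeta_k\ne1$. Now
apply Lemma~\ref{lem:RV} and \eqref{eq:supp}.
\end{proof}

\section{Auxiliary results I}
\label{sec:aux1}

Throughout this section, $P$ is a pair and $p$ is a prime number. We
construct three new pairs, which will serve to remove a factor $p$ from
$h(P)$.

For pairs $Q$ and $Q'$, let $Q\cup Q'$ be obtained by concatenating the
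lists of degrees and the lists of weights. Let $\overline Q$ be obtained
from $Q$ by interchanging degrees and weights, and $pQ$ by multiplying
all entries by $p$. The quantities $\de(Q)$ and $m_Q(e)$ are additive
with respect to $\cup$, and they change sign when $Q$ is replaced by
$\overline Q$. Furthermore, $\de(pQ)=p\,\de(Q)$, and
\begin{equation} \label{eq:scale}
m_{pQ}(e)=\begin{cases} m_Q(e),&\text{if }p\nmid e,\\
m_Q(e/p),&\text{if }p\mid e.\end{cases}
\end{equation}

We split $P$ as $P'\cup P''$, where $P'$ consists of the entries
divisible by $p$, and $P''$ of the remaining ones. We define $P_1$, $P_2$
and $P_3$ by
\begin{equation} \label{eq:three}
pP_1=P',\qquad P_2=P_1\cup P'',\qquad P_3=pP_2\cup\overline{P''}.
\end{equation}
The pairs $P_1$ and $P_2$ are those of \cite[Sec.~4]{PST}. To understand
$P_3$, note that
$$
H_{P_3}(q)=H_{P'}(q)\,\frac{H_{P''}(q^p)}{H_{P''}(q)}
=H_{P'}(q)\prod_{i=1}^{p-1}H_{P''}(\zeta^iq),
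$$
where $\zeta$ is a primitive $p$-th root of unity. Thus the factor
$H_{P''}(q)$ of $H_P(q)$ is replaced by $p-1$ rotated copies of itself.
This does not increase the degree if $\de(P'')<0$.

\begin{lemma} \label{lem:deg}
The sets $pS(P_1)$, $pS(P_2)$ and $S(P_3)$ are contained in $S(P)$.
Moreover,
\begin{align}
p\,\de(P_1)&=\de(P)-\de(P''), \label{eq:d1}\\
p\,\de(P_2)&=\de(P)+(p-1)\,\de(P''), \label{eq:d2}\\
\de(P_3)&=\de(P)+(p-2)\,\de(P''). \label{eq:d3}
\end{align}
\end{lemma}

\begin{proof}
We have $pP_1=P'$, $pP_2=P'\cup pP''$, and
$P_3=P'\cup pP''\cup\overline{P''}$. Each entry of these three pairs is
an entry of $P$ or $p$ times an entry of $P$, which gives the inclusions.
The formulae follow from $\de(P)=\de(P')+\de(P'')$.
\end{proof}

\begin{lemma} \label{lem:poles}
For all positive integers $e$, we have
\begin{align}
m_{P_1}(e)&=m_P(pe), \label{eq:m1}\\
m_{P_2}(e)&=\begin{cases} m_P(e),&\text{if }p\nmid e,\\
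m_P(pe),&\text{if }p\mid e,\end{cases} \label{eq:m2}\\
m_{P_3}(e)&=\begin{cases} m_P(pe),&\text{if }p\nmid e,\\
m_P(e/p),&\text{if }p\mid e\text{ and }p^2\nmid e,\\
m_P(e),&\text{if }p^2\mid e.\end{cases} \label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
An entry $x$ of $P$ is divisible by $pe$ if and only if it belongs to
$P'$ and $x/p$ is divisible by $e$. This is \eqref{eq:m1}. Next,
\begin{equation} \label{eq:m''}
m_{P''}(e)=\begin{cases} m_P(e)-m_P(pe),&\text{if }p\nmid e,\\
0,&\text{if }p\mid e,\end{cases}
\end{equation}
because, for $p\nmid e$, an entry is divisible by both $p$ and $e$
exactly when it is divisible by $pe$. The sum of \eqref{eq:m1} and
\eqref{eq:m''} is \eqref{eq:m2}. Finally, by \eqref{eq:scale} and
\eqref{eq:m''},
$$
m_{P_3}(e)=\begin{cases} m_{P_2}(e)-m_P(e)+m_P(pe),&\text{if }p\nmid e,\\
m_{P_2}(e/p),&\text{if }p\mid e,\end{cases}
$$
and substitution of \eqref{eq:m2} yields \eqref{eq:m3}.
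\end{proof}

\section{Proof and exemplification of Theorem~\ref{thm:num}}
\label{sec:proof1}

\begin{proof}[Proof of Theorem~\ref{thm:num}]
We use induction on $h=h(P)$. If $h=1$, then $E(P)=\{1\}$, since $E(P)$
is not empty, and Corollary~\ref{cor:base} applies.

Let $h>1$, and let $l$ be a non-negative multiple of $h$ with $l>\de(P)$.
We choose a prime divisor $p$ of $h$ and form the pairs in
\eqref{eq:three}. There are three cases.

\smallskip
{\sc Case 1: $\de(P'')\ge0$.} By \eqref{eq:m1}, we have
$E(P_1)=\{e:pe\in E(P)\}$. This set is not empty, since $p$ divides some
element of $E(P)$, and all its elements divide $h/p$. By \eqref{eq:d1},
we have $\de(P_1)\le\de(P)/p<l/p$. The induction hypothesis gives
$l/p\in S(P_1)$, whence $l\in S(P)$ by Lemma~\ref{lem:deg}.

\smallskip
{\sc Case 2: $\de(P'')<0$, and some $e_0\in E(P)$ satisfies $p\nmid e_0$
or $p^2\mid e_0$.} By \eqref{eq:m2}, the set $E(P_2)$ contains $e_0$,
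respectively $e_0/p$, so it is not empty. Let $e\in E(P_2)$. If $p\mid e$,
then $pe\in E(P)$. If $p\nmid e$, then $e\in E(P)$, so that $h$ is
divisible by the coprime integers $e$ and $p$. In both situations, $e$
divides $h/p$. By \eqref{eq:d2}, we have $\de(P_2)<\de(P)/p<l/p$. The
induction hypothesis gives $l/p\in S(P_2)$, whence $l\in S(P)$ by
Lemma~\ref{lem:deg}.

\smallskip
{\sc Case 3: $\de(P'')<0$, and every element of $E(P)$ is divisible by
$p$ but not by $p^2$.} The values in the second and third lines of
\eqref{eq:m3} are then never positive, and so
$$
E(P_3)=\{e/p:e\in E(P)\}.
$$
This set is not empty, and $h(P_3)=h/p$ divides $l$. By \eqref{eq:d3}, we
have $\de(P_3)\le\de(P)<l$. The induction hypothesis gives $l\in S(P_3)$,
whence $l\in S(P)$ by Lemma~\ref{lem:deg}.

\smallskip
These cases are exhaustive, so the induction is complete.
\end{proof}

Two small examples show how Cases~2 and 3 reach values of $l$ which the
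pair $P_1$ misses.

\subsection*{\sc The pair $P=(210;6,7,10)$}
Here $E(P)=\{1,2\}$ and $\de(P)=187$. We take $p=2$ and $l=188$. The pair
$P_1=(105;3,5)$ has $\de(P_1)=97$, which is not smaller than $l/2=94$. On
the other hand, $P_2=(105;3,5,7)$ has $E(P_2)=\{1\}$ and $\de(P_2)=90$,
so that Corollary~\ref{cor:base} applies to it.

\subsection*{\sc The pair $P=(10,14,105;15,21,35)$}
Here $E(P)=\{3\}$ and $\de(P)=58$. We take $p=3$ and $l=69$. The pair
$P_1=(35;5,7)$ is of no use, since $23\notin S(P_1)$. Neither is $P_2$,
since $H_{P_2}(q)=(1+q^5)(1+q^7)$ has no pole. However,
$$
H_{P_3}(q)=\frac{(1-q^{30})(1-q^{35})(1-q^{42})}
{(1-q^{10})(1-q^{14})(1-q^{15})(1-q^{21})}
$$
has its only pole at $q=1$, and its degree is $47$. Hence every integer
larger than $47$ lies in $S(P)$. For instance, $69=10+10+14+35$.

\section{Auxiliary results II}
\label{sec:aux2}

We return to a weighted complete intersection $X=\Proj R$ of type $P$,
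with the notation of Section~\ref{sec:prel}. The first two results
convert Theorem~\ref{thm:num} into a statement about $R$. The remaining
two are of a standard nature, and they describe the ring and the line
bundles in the situation of Theorem~\ref{thm:main}.

\begin{lemma} \label{lem:stab}
If an integer $l$ is divisible by $e(y)$ for all closed points $y\in Y$,
then it is divisible by $h(P)$.
\end{lemma}

\begin{proof}
Let $e\in E(P)$, and let $V\subseteq\C^r$ be the subspace on which all
coordinates $x_i$ with $e\nmid a_i$ vanish. If $e\nmid d_j$, then every
monomial of $f_j$ involves such a coordinate, so $f_j$ vanishes on $V$.
Consequently, $V\cap\Spec R$ is cut out of $V$ by the $f_j$ with
$e\mid d_j$. It contains the origin, and so it has dimension at least
$m_P(e)>0$. Any non-zero point $y$ of it satisfies $e\mid e(y)$. Hence
$e\mid l$.
\end{proof}

\begin{proposition} \label{prop:ring}
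Suppose that the ring $R$ in \eqref{eq:R} is an integral domain. If $l$
is a non-negative multiple of $h(P)$ with $l>\de(P)$, then $R_l\ne0$.
\end{proposition}

\begin{proof}
Suppose first that some $f_j$ contains a linear term. By homogeneity, we
then have $d_j=a_i$ for some $i$, and $f_j=\lambda x_i+g$, where
$\lambda\ne0$ and $g$ does not involve $x_i$. Eliminating $x_i$, we obtain
a presentation of $R$ with one variable and one equation fewer. For
dimension reasons, the remaining equations form a regular sequence. The
function $H_P(q)$ does not change, and so neither do $h(P)$ and $\de(P)$.

We may therefore assume that no $f_j$ has a linear term. Then every $x_i$
is non-zero in $R$. As $R$ is a domain, the set $T=\{k:R_k\ne0\}$ is
closed under addition, and it contains $0$ and all weights. Since
$f_j\ne0$, each degree $d_j$ is a sum of weights. Thus $S(P)\subseteq T$.
Finally, $m_P(1)=r-c>0$, so that $H_P(q)$ is not a polynomial.
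Theorem~\ref{thm:num} gives $l\in T$.
\end{proof}

\begin{lemma} \label{lem:domain}
If $X$ is a well-formed normal variety, then $R$ is an integral domain.
\end{lemma}

\begin{proof}
The scheme $\pi^{-1}(X^\circ)$ is a principal $\C^*$-bundle over an
integral scheme, and hence it is integral. Its complement in $\Spec R$
has dimension smaller than $n+1$. Since $R$ is graded and
Cohen--Macaulay, all its associated primes have dimension $n+1$, so they
lie in $\pi^{-1}(X^\circ)$. Thus $R$ has a single associated prime, at
which it is reduced.
\end{proof}

\begin{lemma} \label{lem:Pic}
Let $\dim X\ge3$, and let $\mathcal L$ be a line bundle on $X$. Then there
is an integer $l$ with the following properties:
\begin{enumerate}
\item[(i)] $l$ is divisible by $e(y)$ for all closed points $y\in Y$;
\item[(ii)] $\mathcal L$ is isomorphic to $\cO_X(l)$ over $X^\circ$;
\item[(iii)] if $R_l\ne0$, then $H^0(X,\mathcal L)\ne0$.
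\end{enumerate}
\end{lemma}

\begin{proof}
Consider the graded $R$-module
$$
M=H^0(Y,\pi^*\mathcal L)=\bigoplus_{k\in\mathbb Z}
H^0\big(X,\mathcal L\otimes\cO_X(k)\big),
$$
for which $M_0=H^0(X,\mathcal L)$. Let $\fm$ be the irrelevant ideal of
$R$, and let $Y_\fm$ be the punctured spectrum of the local ring $R_\fm$.
By flat base change, $M_\fm=H^0(Y_\fm,\pi^*\mathcal L)$. The ring $R_\fm$
is a complete intersection of dimension $n+1\ge4$. By
Theorem~\ref{thm:Groth}, the bundle $\pi^*\mathcal L$ is trivial on
$Y_\fm$, and $M_\fm$ is free of rank one.

The homogeneous elements of $M$ generate $M_\fm$, and $R_\fm$ is local.
Hence one of them, say $\si\in M_{-l}$, is a basis of $M_\fm$. This
section has no zero on $Y_\fm$. If it vanished at a closed point of $Y$,
then it would vanish on the whole $\C^*$-orbit of this point. The closure
of the orbit contains the origin, so its generic point lies in $Y_\fm$,
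which is a contradiction. Thus $\si$ has no zero on $Y$.

The fibres of $\pi^*\mathcal L$ at $y$ and at $t\cdot y$ are both equal to
the fibre of $\mathcal L$ at $\pi(y)$, and homogeneity means that
$\si(t\cdot y)=t^{-l}\si(y)$. Taking $t$ in the stabiliser of $y$, we
obtain~(i). Multiplication by $\si$ is an isomorphism from $\cO_Y$ to
$\pi^*\mathcal L$ which lowers degrees by $l$. Its component of degree $l$
gives~(ii), and it embeds $R_l$ into $M_0$ because $R$ embeds into
$H^0(Y,\cO_Y)$. This proves~(iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof2}

For $n=\dim X\le2$, the assertion is Theorem~\ref{thm:Kawa}. Let $n\ge3$.
From now on, we only assume of the pair $(X,B)$ that $B$ is effective and
that $K_X+B$ is $\mathbb R$-Cartier. Let $P$ be the type of $X$, and let
$l$ be the integer which Lemma~\ref{lem:Pic} attaches to
$\mathcal L=\cO_X(L)$. By Lemmas~\ref{lem:stab} and \ref{lem:Pic}(i), it is
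a multiple of $h(P)$.

We next show that $l\ge0$ and $l>\de(P)$. Since $X$ is normal and
well-formed, the smooth locus of $X^\circ$ has a complement of codimension
at least two in $X$. Hence the intersection of $n-1$ general members of a
very ample linear system is a smooth projective curve $C$ which lies in
this locus, and which is not contained in the support of $B$. The line
bundle $\cO_X(1)\vert_C$ is ample; let $v>0$ be its degree. By
Lemma~\ref{lem:Pic}(ii) and \eqref{eq:adj},
$$
L\cdot C=lv\qquad\text{and}\qquad
(K_X+B)\cdot C=\de(P)\,v+B\cdot C\ge\de(P)\,v.
$$
As $L$ is nef, the first relation gives $l\ge0$. The divisor $L-(K_X+B)$
is big, so it is numerically equivalent to the sum of an ample and an
effective $\mathbb R$-divisor. It therefore has positive degree on the
complete intersection curve $C$, and we obtain $l>\de(P)$.

By Lemma~\ref{lem:domain}, the ring $R$ is an integral domain.
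Proposition~\ref{prop:ring} now shows that $R_l\ne0$, and
Lemma~\ref{lem:Pic}(iii) yields $H^0(X,L)\ne0$.\qed

\end{document}
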